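\documentclass[12pt]{amsart}
\usepackage[hmargin=0.8in,height=8.6in]{geometry}
\usepackage{amssymb,amsthm,times}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\diff}{{\rm d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ah}{\hat a}
\newcommand{\lev}{L\'{e}vy }

\title[Simple dividend strategies]{On simple dividend strategies for general L\'{e}vy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study de Finetti's dividend problem for an arbitrary \lev process, with jumps of both signs and no condition on the shape of the \lev measure. Barrier strategies need not be optimal in this generality. We show that one explicit barrier always earns at least a quarter of the optimal value. For spectrally negative processes it earns at least a fraction $1/e$, and this constant is sharp. We then show that a fraction $1-\varepsilon$ is earned, from every initial capital, by a band strategy whose number of bands is bounded by a power of $1/\varepsilon$. The bound depends neither on the process nor on the discount rate, and polynomial growth is necessary.
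\\
\noindent \small{\textbf{Key words:} dividends; barrier strategies; band strategies; \lev processes with two-sided jumps; prophet inequalities.}
\end{abstract}

\maketitle

\section{Introduction}

In de Finetti's problem \cite{deF}, a company with a random surplus distributes dividends so as to maximize their expected discounted sum up to ruin. The simplest rule is a \emph{barrier strategy}, which pays out whatever exceeds a fixed level. In the dual model of \cite{AGS}, where the surplus is a \lev process with no downward jumps, Bayraktar, Kyprianou and Yamazaki \cite{BKY} proved that such a rule is optimal for every \lev measure. We ask how much of this conclusion survives for an arbitrary \lev process.

Exact optimality is lost once downward jumps are allowed. In the Cram\'er--Lundberg model the optimum is a \emph{band strategy} \cite{Gerber}; see \cite{APP15} for general spectrally negative processes. Azcue and Muler \cite{AM} found an example that needs two bands, and a numerical example with four is given in \cite{AGF}. The usual sufficient conditions for a barrier restrict the shape of the \lev measure: a completely monotone density \cite{Loeffen}, a log-convex density \cite{KRS}, or a log-convex tail \cite{LR}. Conditions of this kind are considered for two-sided jumps in \cite{YY} and \cite{YYS}, and renewal models are studied in \cite{Miao}. Noba \cite{Noba} needs no shape condition, but he treats the problem with compulsory capital injections, in which ruin never occurs. For the problem with ruin, we know of no bound, uniform over the model, on the fraction of the value that is lost by using a simple strategy.

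In this paper we prove two such bounds. The first says that a barrier computed from one scalar equation earns at least a quarter of the optimal value. The second says that any prescribed fraction less than one can be earned with a number of bands that depends on that fraction alone.

We now fix the setting. The surplus before dividends is a real \lev process $X=\{X_t;t\ge0\}$ with \lev measure $\nu$. We write $\p_x$ for its law when $X_0=x$ (with $\p\equiv\p_0$), and $\mathbb F$ for the usual augmentation of its filtration. Our only assumption is $\E[X_1^+]<\infty$, without which the value is infinite. The discount rate is $q>0$.

\subsection{The dividend problem and barrier strategies}
A \emph{strategy} $\pi=\{L_t^\pi;t\ge0\}$ is a nondecreasing, right-continuous, $\mathbb F$-adapted process with $L^\pi_{0-}=0$. Its controlled surplus and ruin time are
\[
U_t^\pi:=X_t-L_t^\pi,\qquad \sigma^\pi:=\inf\{t\ge0:U^\pi_t<0\}.
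\]
We require that a lump sum never exceed the cash in hand:
\begin{equation}\label{adm}
L^\pi_t-L^\pi_{t-}\le (X_t-L^\pi_{t-})^+,\qquad t\le\sigma^\pi .
\end{equation}
The value of $\pi$ and the optimal value are
\[
v_\pi(x):=\E_x\Big[\int_{[0,\sigma^\pi]}e^{-qt}\,\diff L_t^\pi\Big],\qquad v(x):=\sup_\pi v_\pi(x),\qquad x\ge0 .
\]
The barrier strategy at $a\ge0$ is $L_t=\sup_{s\le t}(X_s-a)^+$, and its value is denoted by $v_a$.

Our barrier is defined as follows. For $y>0$, let $X^{(y)}$ be obtained from $X$ by shortening to $y$ every downward jump larger than $y$, and put $\mu_q(y):=\E[X^{(y)}_1]-qy$. This function is finite, continuous and strictly decreasing, and it tends to $-\infty$. Set
\begin{equation}\label{ahat}
\ah:=\inf\{y>0:\mu_q(y)\le0\}.
\end{equation}
If $\mu:=\E[X_1]$ is finite and $\ah>0$, then $\ah$ is the unique root of
\[
q\ah=\mu+\int_{\ah}^\infty\nu(-\infty,-z)\,\diff z .
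\]
In the dual model $\ah=\mu^+/q$, which by \cite{BKY} is the value of the company at its optimal barrier.

\subsection{Strategies with finitely many bands}
A \emph{strategy with $n$ bands} is specified by levels
\[
0\le a_1<b_1\le c_1\le a_2<b_2\le c_2\le\dots\le a_n<b_n<c_n=\infty
\]
and intervals $J_i$, each equal to $[b_i,c_i)$ or $[b_i,c_i]$, whose union contains none of the \emph{targets} $a_i$. Whenever the surplus enters $J_i$, a lump sum brings it down to $a_i$. Nothing else is paid. Lump-sum band strategies also appear in \cite{APP15}, in connection with fixed transaction costs.

\subsection{Outline}
Theorem \ref{thm_barrier} states that $v_{\ah}\ge v/4$ on $[0,\infty)$. Theorem \ref{thm_bands} gives a strategy with $O(\varepsilon^{-7}\log^2(2/\varepsilon))$ bands whose value is at least $(1-\varepsilon)v$ on $[0,\infty)$. Both rest on Proposition \ref{prop_foresight}: an owner who may withdraw the surplus just \emph{before} a jump, after seeing that jump, gains at most a factor four. This is in the spirit of the prophet inequalities of \cite{KS}. The question answered by Theorem \ref{thm_bands} is analogous to the menu-size question of auction theory \cite{BGN}.

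Section \ref{sec_barrier} treats the single barrier. We replace $X$ by a martingale with bounded downward jumps, prove an occupation inequality by time reversal, and verify the bound. In Section \ref{sec_bands} we construct a candidate band strategy, count its bands using ladder heights, and verify its performance. Section \ref{sec_examples} contains examples. They show that the best constant for the barrier $\ah$ is $1/e$ in the spectrally negative model, that an order of $\varepsilon^{-1/3}$ bands can be necessary, and that barriers carry no such guarantee for general Markov surplus processes. We do not determine the best constant for two-sided jumps, which lies in $[1/4,1/e]$, nor the best exponent for the number of bands.

\section{Approximate solution by a single barrier}\label{sec_barrier}

Let $N$ be a Poisson process of rate $q$, independent of $X$, and let $\ee$ be its first jump time. Stopping times refer to the augmented filtration $\{\mathcal G_t\}$ of $(X,N)$. Put
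\[
\tau:=\inf\{t\ge0:X_t<0\},\qquad \zeta:=\tau\wedge\ee,\qquad X_t^*:=X_{t-}\vee X_t ,
\]
with $X_{0-}=X_0$. We use the star in the same way for other \lev processes, and we drop the superscript $\pi$. Since $L\le X$ before ruin, \eqref{adm} gives
\begin{equation}\label{killed}
v_\pi(x)=\E_x[L_{\sigma\wedge\ee}],\qquad L_{\sigma\wedge\ee}\le X^*_{\sigma\wedge\ee},\qquad \sigma\wedge\ee\le\zeta .
\end{equation}
We also use the easy half of the dynamic programming principle. For a stopping time $\theta\le\sigma\wedge\ee$,
\begin{equation}\label{dpp}
\E_x[L_{\sigma\wedge\ee}-L_\theta\mid\mathcal G_\theta]\le v(U_\theta)\quad\text{on }\{\theta<\ee,\ U_\theta\ge0\}.
\end{equation}
This holds because, given $\mathcal G_\theta$, the later payments form a strategy for the initial capital $U_\theta$, driven by an independent copy of the increments of $X$.

\subsection{An auxiliary martingale}
For $y>0$, the \lev process $Y^y:=X^{(y)}-yN$ has mean increment $\mu_q(y)$ per unit time, and its downward jumps are at most $y$. It dominates $X$ before $\ee$, and $X$ is a.s.\ continuous at $\ee$. Hence
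\begin{equation}\label{domination}
X^*_t\le (Y^y)^*_t\le Y^y_t+y,\qquad t\le\ee .
\end{equation}

\begin{lemma}\label{lem_g}
The function $g(x):=v(x)-x$ is nondecreasing and subadditive, and $0\le g\le\ah$.
\end{lemma}

\begin{proof}
An initial lump sum shows that $v(x+y)\ge v(x)+y$, so $g$ is nondecreasing and nonnegative. If $\mu_q(y)\le0$, then \eqref{killed}, \eqref{domination} and Wald's identity give $v_\pi(x)\le\E_x[Y^y_{\sigma\wedge\ee}]+y\le x+y$. Thus $g\le\ah$.

For subadditivity, take a strategy for the capital $x+y$ and let $\theta:=\inf\{t\ge0:U_t<y\}$. Let $L'$ agree with $L$ before $\theta$, pay $\Delta L_\theta\wedge(X_\theta-y-L_{\theta-})^+$ at $\theta$, and pay nothing afterwards. This is a strategy for the surplus $X-y$, and it is not ruined before $\theta$. Its payments are therefore worth at most $v(x)$. If $U_\theta<0$, then $L$ makes no other payment. Otherwise the rest of the lump sum, $r:=L_\theta-L'_\theta$, satisfies $r+U_\theta\le y$. By \eqref{dpp}, the other payments are then worth at most $r+v(U_\theta)\le v(y)$. Hence $v(x+y)\le v(x)+v(y)$.
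\end{proof}

If $\ah=0$, then $v(x)=x$ and the barrier at zero is optimal. \emph{From now on we assume $\ah>0$.} Then $Y:=Y^{\ah}$ is a nonconstant \lev process whose increments have mean zero. Stopped at any time of finite mean, it is a uniformly integrable martingale. Define
\[
I_t:=\inf_{s\le t}Y_s,\qquad \rho_R:=\inf\{t\ge0:Y_t\notin[0,R)\},\quad 0<R\le\infty,\qquad\rho:=\rho_{\ah}.
\]
The time $\rho_R$ has finite mean when $R<\infty$. With $T:=\inf\{t\ge0:X_t\ge\ah\}$, let
\[
w(x):=\E_x\big[e^{-qT}X_T;\,T<\tau\big].
\]
This is the value of a single payment of the whole surplus at time $T$.

\begin{lemma}\label{lem_w}
Almost surely, $\rho=T\wedge\zeta$ and $Y_\rho^+=X_T1_{\{T<\zeta\}}$. Moreover,
\[
x\le w(x)=\E_x[Y_\rho^+]\le v_{\ah}(x),\qquad x\ge0 .
\]
\end{lemma}

\begin{proof}
Let $\xi$ be the first time at which $N$ jumps or $\Delta X<-\ah$. Then $X=Y$ on $[0,\xi)$ and $\Delta Y_\xi=-\ah$. The set of $t\le\rho$ with $Y_{t-}=\ah$ is Lebesgue null, so the compensation formula gives $Y_{\xi-}<\ah$ a.s.\ on $\{\xi\le\rho\}$. On this event $Y_\xi<0$ and $\rho=\xi=\zeta<T$. On its complement, $X$ and $Y$ agree beyond time $\rho$. This proves the first assertion, and so $w(x)=\E_x[Y_\rho^+]\ge\E_x[Y_\rho]=x$.

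Now use the barrier $\ah$, and let $\theta:=\sigma\wedge\ee$. Since $U\le\ah$, we have $\theta\le\xi$. If $\theta<\xi$, then $Y_\theta-L_\theta=U_\sigma\le0$. If $\theta=\xi$, then $Y_\theta-L_\theta\le U_{\theta-}-\ah\le0$. Therefore $v_{\ah}(x)\ge\E_x[Y_\theta]=x$. By the strong Markov property, $v_{\ah}(x)=\E_x[e^{-qT}v_{\ah}(X_T);T<\tau]\ge w(x)$.
\end{proof}

\subsection{An occupation inequality}
The next lemma says that $Y$ spends no more time in a fixed interval than in an interval of the same length placed at its running infimum. The proof adapts the time reversal behind the duality lemma for random walks \cite[Section XII.2]{Feller}.

\begin{lemma}\label{lem_occ}
For $x\ge0$, $0<R\le\infty$, $u\in\R$ and $\ell\ge0$,
\[
\E_x\int_0^{\rho_R}1_{\{u\le Y_t\le u+\ell\}}\,\diff t\le\E_x\int_0^{\rho_R}1_{\{Y_t-I_t\le\ell\}}\,\diff t .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $S$ be a random walk, $\underline S$ its running minimum, and $\varrho$ its exit time from some interval. Suppose that $n<\varrho$ and $S_n\in[u,u+\ell]$. Let $k$ be the largest index in $\{0,\dots,n\}$ such that
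\[
S_n-S_k\ge u-\underline S_n .
\]
An index at which $\underline S_n$ is attained satisfies this inequality. So $k$ exists and $\underline S_k=\underline S_n$, and consequently $S_k-\underline S_k\le S_n-u\le\ell$. Moreover, $n-k$ is the first $i\ge0$ for which $S_n-S_{n-i}\ge u-\underline S_k$.

For fixed $k\le n$, reverse the increments between $k$ and $n$. Given $S_0,\dots,S_k$, the last event has probability $p_{n-k}(u-\underline S_k)$, where $p_i(c)$ is the probability that $S-S_0$ first enters $[c,\infty)$ at time $i$. Since $\sum_ip_i(c)\le1$, summing over $n$ and $k$ gives
\begin{equation}\label{occ_rw}
\sum_{n\ge0}\p(n<\varrho,\ u\le S_n\le u+\ell)\le\sum_{k\ge0}\p(k<\varrho,\ S_k-\underline S_k\le\ell).
\end{equation}

\noindent\textbf{Step 2.} Fix $0<R'<R$ and $\delta>0$. Apply \eqref{occ_rw} to $S_n=Y_{n2^{-j}}$, to its exit time from $[0,R']$, and to the interval $[u-\delta,u+\ell+\delta]$, and multiply by $2^{-j}$. As $j\to\infty$, the rescaled exit times decrease to the exit time $\rho'$ of $Y$ from $[0,R']$, and the first of them is integrable. At continuity times of $Y$, the skeleton and its minimum converge to $Y$ and $I$. Fatou's lemma on the left and its reverse on the right, followed by $\delta\downarrow0$, give the claim with $\rho'$ in place of $\rho_R$. Finally, $\rho'\uparrow\rho_R$ a.s.\ as $R'\uparrow R$, by quasi-left-continuity, and we conclude by monotone convergence.
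\end{proof}

We use this to control the jumps that destroy more than half of the surplus.

\begin{lemma}\label{lem_crash}
For $x\ge0$ and $b,R\in(0,\infty]$,
\[
\E_x\sum_{0<t\le\rho_R}b\wedge(Y_{t-}-2Y_t^+)^+\le2\,\E_x\sum_{0<t\le\rho_R}b\wedge|\Delta I_t| .
\]
\end{lemma}

\begin{proof}
Only downward jumps contribute. If $\Delta Y_t=-z<0$ and $Y_{t-}\ge0$, then $(Y_{t-}-2Y_t^+)^+=(z-|Y_{t-}-z|)^+$ and $|\Delta I_t|=(z-Y_{t-}+I_{t-})^+$. Therefore
\begin{align*}
b\wedge(Y_{t-}-2Y_t^+)^+&=\int_0^{b\wedge z}1_{\{s<Y_{t-}<2z-s\}}\,\diff s,\\
b\wedge|\Delta I_t|&=\int_0^{b\wedge z}1_{\{Y_{t-}-I_{t-}\le z-s\}}\,\diff s .
\end{align*}
The interval $(s,2z-s)$ is covered by two closed intervals of length $z-s$. Apply the compensation formula to both sums, and then Lemma \ref{lem_occ} for each $z$ and $s$.
\end{proof}

\subsection{Verification}
By \eqref{killed}, it is enough to bound the reward of an owner who receives $X^*_\theta$ at a stopping time $\theta$ of her choice.

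\begin{proposition}\label{prop_foresight}
For every $x\ge0$ and every stopping time $\theta\le\zeta$, we have $\E_x[X_\theta^*]\le4w(x)$.
\end{proposition}

\begin{proof}
Let $B:=\{\rho\le\theta,\ Y_\rho\ge\ah\}\in\mathcal G_{\theta\wedge\rho}$. By \eqref{domination} and optional stopping,
\[
\E_x[X^*_\theta;B]\le\E_x[Y_\theta+\ah;B]=\E_x[Y_\rho+\ah;B]\le2\,\E_x[Y^+_{\theta\wedge\rho};B].
\]
If $\theta>\rho$, then $\rho<\zeta$, and $B$ occurs by Lemma \ref{lem_w}. So on $B^c$ we have $\theta\le\rho$, and
\[
X^*_\theta\le Y^*_\theta\le2Y^+_\theta+(Y_{\theta-}-2Y_\theta^+)^+ .
\]
Adding the two bounds and using Lemma \ref{lem_crash} with $b=\infty$,
\[
\E_x[X^*_\theta]\le2\,\E_x[Y^+_{\theta\wedge\rho}]+2\,\E_x[x-I_\rho].
\]
Since $Y^+$ is a submartingale, the first expectation is at most $w(x)$. The second equals $\E_x[Y_\rho-I_\rho]$. At a downward exit $Y_\rho=I_\rho$, and at an upward exit $I_\rho\ge0$. Thus $Y_\rho-I_\rho\le Y_\rho^+$, and the second expectation is also at most $w(x)$.
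\end{proof}

Combining this with \eqref{killed} and Lemma \ref{lem_w}, we obtain the first main result.

\begin{theorem}\label{thm_barrier}
Let $X$ be any \lev process with $\E[X_1^+]<\infty$, let $q>0$, and let $\ah$ be given by \eqref{ahat}. Then
\[
v_{\ah}(x)\ge\tfrac14\,v(x),\qquad x\ge0 .
\]
More precisely, $v_{\ah}=v$ if $\ah=0$, and $w\le v_{\ah}\le v\le4w$ if $\ah>0$.
\end{theorem}

\section{Approximate solution by finitely many bands}\label{sec_bands}

Paying from $y$ down to $a$ loses $g(y)-g(a)$, so dividends should be paid where $g$ is almost flat. We will look for such stretches on a geometric grid. The relevant surplus levels may range over arbitrarily many orders of magnitude, so the size of the grid gives no uniform bound. We show instead that each flat stretch uses up a definite part of the growth of a monotone function attached to the ladder heights of $Y$.

\subsection{Ladder heights}
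Since $Y$ oscillates, the closed range of $Y_0-I$ is that of an unkilled subordinator $H$, the descending ladder height process; see \cite[Chapter VI]{Bertoin}. When this range is discrete, we take the compound Poisson process built from the strict ladder heights. The jumps of $H$ are those of $-I$, and so are at most $\ah$. We may therefore normalize time so that $\E[H_1]=1$. Let $d$ be the drift and $\Lambda$ the \lev measure of $H$, and set
\[
m(b):=d+\int(z\wedge b)\,\Lambda(\diff z),\qquad h(x):=\E[\varsigma_x],\qquad \varsigma_x:=\inf\{s:H_s>x\}.
\]
The function $m$ is positive, nondecreasing and concave on $(0,\infty)$, with $m(\infty)=1$. The renewal function $h$ is nondecreasing and right-continuous. Wald's identity and the compensation formula give
\begin{equation}\label{ladder}
h(x)=x-\E_x[Y_{\rho_\infty}]\in[x,x+\ah],\qquad \E_x\sum_{0<t\le\rho_\infty}F(|\Delta I_t|)=h(x)\int F\,\diff\Lambda,
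\end{equation}
for measurable $F\ge0$ with $F(0)=0$. Part (i) below is Erickson's inequality \cite{Erickson}.

\begin{lemma}\label{lem_h}
\begin{itemize}
\item[(i)] For $x>0$, we have $x\le h(x)m(x)\le2x$.
\item[(ii)] If $\theta\le\rho_\infty$ is a stopping time of finite mean, then $h(x)=\E_x[h(Y_\theta);\theta<\rho_\infty]$. In particular, $w\le h\le2w$.
\item[(iii)] If $\theta\le\zeta$ is a stopping time and $b>0$, then $\E_x[X^*_\theta\wedge b]\le4m(b)h(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{(i)} Truncate the jumps of $H$ at $x$. At time $\varsigma_x$ the resulting process lies in $[x,2x]$, and its mean there is $h(x)m(x)$.

\textbf{(ii)} By \eqref{ladder}, $h(x)=\E_x[Y_\theta-Y_{\rho_\infty}]$, and the strong Markov property gives the identity. Now take $\theta=\rho$, and use $y\le h(y)\le2y$ for $y\ge\ah$.

\textbf{(iii)} We have $\zeta\le\rho_\infty$, because $Y\ge X\ge0$ before $\zeta$. By \eqref{domination},
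\[
X^*_\theta\wedge b\le2(Y_\theta^+\wedge b)+b\wedge(Y_{\theta-}-2Y_\theta^+)^+ .
\]
By (i) and monotonicity, $y\wedge b\le m(b)h(y)$ for all $y\ge0$. Since $Y^+_{\rho_\infty}=0$, part (ii) bounds the mean of the first term by $2m(b)h(x)$. Lemma \ref{lem_crash} with $R=\infty$ and \eqref{ladder} give the same bound for the second.
\end{proof}

\begin{remark}
Together with Theorem \ref{thm_barrier}, this determines the value function up to absolute constants:
\[
\frac{x}{2m(x)}\le v(x)\le\frac{8x}{m(x)},\qquad x>0 .
\]
\end{remark}

\subsection{Constructing a candidate strategy}
Fix $\varepsilon\in(0,1)$ and put $\eta:=\varepsilon/42$. Let
\[
z_*:=\inf\{z>0:g(z)\le4\eta z\}\le\ah/(4\eta).
\]
By Lemma \ref{lem_g}, $g(y)\le(1+y/z)g(z)$ for all $z>0$. Hence
\begin{equation}\label{g_top}
g(y)\le4\eta(y+z_*),\qquad y\ge0 .
\end{equation}
If $z_*=0$, then $v(x)\le(1+4\eta)x\le(1+4\eta)w(x)$. The single band $[\ah,\infty)$ with target $0$ then earns at least $w\ge(1-\varepsilon)v$. We may therefore assume that $z_*>0$.

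For $k\in\mathbb Z$, define
\[
x_k:=\eta^{-1}z_*(1+\eta)^k,\qquad \ell_k:=x_{k+1}-x_k=\eta x_k .
\]
Every $k\ge0$ is called \emph{marked}. An index $k<0$ is marked if
\[
m(x_k)>\eta\quad\text{and}\quad g(x_{k+1})-g(x_k)\le\eta\ell_k .
\]
For $k\ge0$ we have $\ell_k\ge z_*$. Subadditivity and \eqref{g_top} thus show that
\begin{equation}\label{marked}
g(x_{k+1})-g(x_k)\le8\eta\ell_k\quad\text{for every marked }k.
\end{equation}

\begin{proposition}\label{prop_count}
The number of marked negative indices is at most
\[
K(\eta):=272\,\eta^{-6}\log(4\eta^{-3})\Big(1+\frac{\log(32\eta^{-3})}{\log(1+\eta)}\Big).
\]
\end{proposition}

\begin{proof}
Let $k<0$ be marked, and write
\[
a:=x_k,\qquad \ell:=\eta a,\qquad r:=\eta^2a,\qquad R:=8a/\eta,\qquad \lambda_k:=\log\frac{m(R)}{m(r/4)} .
\]
Note that $\ell<z_*$ and $r<\ah$. Let $p$ be the $\p_a$-probability that $Y$ has a downward jump larger than $r$ during $(0,\rho_\infty]$.

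\noindent\textbf{Step 1.} We show that $p\ge\eta$. Take any strategy $\pi$ for the capital $a$. If there is no such jump, then $X=Y$ beyond time $\rho_\infty$, so that $\sigma\le\tau<\ee$ and $U_\sigma\ge-r$.

With the capital $a+\ell$, make the same payments up to $\sigma$. If $U_\sigma\ge-r$, pay down to $\ell-r$ and continue with an almost optimal strategy. Taking suprema gives
\[
v(a+\ell)\ge v(a)+(1-p)\,v(\ell-r).
\]
Because $0<\ell-r<z_*$, we have $v(\ell-r)\ge(1+4\eta)(1-\eta)\ell$. Because $k$ is marked, $v(a+\ell)-v(a)\le(1+\eta)\ell$. Therefore
\[
p\ge\frac{2\eta-4\eta^2}{1+3\eta-4\eta^2}\ge\eta .
\]

\noindent\textbf{Step 2.} We show that $\lambda_k\ge\eta^6/272$. Let $\alpha$ be the rate of the downward jumps of $Y$ larger than $r$. Then
\[
p\le\p_a(\rho_R<\rho_\infty)+\alpha\,\E_a\int_0^{\rho_\infty}1_{\{0\le Y_t\le R\}}\,\diff t .
\]
By Lemma \ref{lem_h}, the first term is at most
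\[
\frac{h(a)}{h(R)}\le\frac{2a\,m(R)}{R\,m(a)}\le\frac\eta4\,e^{\lambda_k}.
\]
For the second, cover $[0,R]$ by at most $17\eta^{-3}$ intervals of length $r/2$ and apply Lemma \ref{lem_occ}. A downward jump larger than $r$ that occurs while $Y-I\le r/2$ lowers $I$ by more than $r/2$. By compensation and \eqref{ladder}, the second term is thus at most
\[
17\eta^{-3}h(a)\Lambda(r/2,\infty)\le17\eta^{-3}\cdot\frac{2a}{m(a)}\cdot\frac{m(r/2)-m(r/4)}{r/4}\le136\,\eta^{-5}\lambda_k .
\]
In the last inequality we used $m(r/2)\le m(a)\le m(R)$ and $1-1/t\le\log t$. By Step 1,
\[
\eta\le\frac\eta4\,e^{\lambda_k}+136\,\eta^{-5}\lambda_k .
\]
So either $\lambda_k>\log2$ or $\lambda_k\ge\eta^6/272$, and the claim holds in both cases.

\noindent\textbf{Step 3.} The number $\lambda_k$ is the increment of $\log m$ over $[\eta^2x_k/4,\,8x_k/\eta]$. Each point lies in at most $1+\log(32\eta^{-3})/\log(1+\eta)$ of these intervals. For marked $k<0$, concavity gives $m(\eta^2x_k/4)\ge\eta^2m(x_k)/4>\eta^3/4$. Since $m\le1$, the total increment of $\log m$ over the union of the corresponding intervals is at most $\log(4\eta^{-3})$. Summing the bound of Step 2 over $k$ completes the proof.
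\end{proof}

The marked indices therefore form at most $K(\eta)+1$ maximal runs $\{i,\dots,j\}$ of consecutive integers, the last of which has $j=\infty$. To each run we attach the target $x_i$ and the interval
\begin{equation}\label{bands}
J:=\begin{cases}\{y\ge x_{i+1}:g(y)\le g(x_{j+1})+\eta\ell_{j+1}\},&j<\infty,\\ [x_{i+1},\infty),&j=\infty.\end{cases}
\end{equation}
For finite $j$, the index $j+1$ is unmarked although $m(x_{j+1})>\eta$. Hence
\[
[x_{i+1},x_{j+1}]\subset J\subset[x_{i+1},x_{j+2}),
\]
while the next target is at least $x_{j+2}$. Let $Q\subset(0,\infty)$ be the union of the intervals \eqref{bands}. Finally, put
\[
b:=2\sup\{z>0:m(z)\le\eta\}\quad(\sup\emptyset:=0),\qquad\varphi(y):=2\eta y+(y\wedge b).
\]
If $b>0$, then $m(b)\le2\eta$ by concavity.

The next lemma shows that the payments from $Q$ lose little, whereas a large payment from outside $Q$ loses a definite amount.

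\begin{lemma}\label{lem_Q}
\begin{itemize}
\item[(i)] If $y\in Q$ has target $a$, then $g(y)-g(a)\le17\eta(y-a)$.
\item[(ii)] If $y\notin Q$, $\gamma>0$ and $0\le u\le y-\varphi(y)-\gamma$, then $g(y)-g(u)\ge\eta^2\gamma/2$.
\item[(iii)] Let $T_Q:=\inf\{t\ge0:X_t\in Q\}$. Then $X_{T_Q}\in Q$ a.s.\ on $\{T_Q<\infty\}$.
\end{itemize}
Here $y\ge0$, and (iii) holds for every starting point.
\end{lemma}

\begin{proof}
\textbf{(i)} Let $a=x_i$ and $x_k\le y<x_{k+1}$, so that $i<k\le j+1$. By \eqref{marked} and \eqref{bands},
\[
g(y)-g(a)\le8\eta(x_{k+1}-x_i)\le8\eta(2+\eta)(x_k-x_i)\le17\eta(y-a).
\]

\textbf{(ii)} The hypothesis forces $y>b$ and $y\ge\gamma$. Let $x_k\le y<x_{k+1}$. Then $x_{k-1}>(1-2\eta)y$, so $x_{k-1}>u$ and $x_{k-1}>y/2>b/2$. In particular, $m(x_{k-1})>\eta$.

If $k-1$ is unmarked, it follows that $g(y)\ge g(x_k)>g(x_{k-1})+\eta\ell_{k-1}$. If $k-1$ is marked, then $y\notin Q$ implies that its run ends at $k-1$ and that $g(y)>g(x_k)+\eta\ell_k$. In both cases, $g(y)-g(u)\ge\eta^2x_{k-1}\ge\eta^2\gamma/2$.

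\textbf{(iii)} By right-continuity, $X_{T_Q}$ lies in the closure of $Q$. Suppose first that $0$ is regular for $(-\infty,0)$ for $X$, and hence for $Y$. Then $h(0)=0$, and $v(0+)\le4h(0+)=0$. By subadditivity $g$ is continuous, so $Q$ is closed.

In the irregular case, let $c\notin Q$ be a right endpoint of one of the intervals. On $\{X_{T_Q}=c\}$, the strong Markov property shows that $X$ remains for a positive time in an interval $[c,c+\delta)$ disjoint from $Q$. This contradicts the definition of $T_Q$, so the event is null.
\end{proof}

By (iii), the bands \eqref{bands} define a strategy $\pi_\varepsilon$. Its payments are at least some $\delta_0>0$, so finitely many occur in bounded time. Write $f:=v_{\pi_\varepsilon}$. If $y\in Q$ has target $a$, and $\theta\le T_Q\wedge\zeta$ is a stopping time, then
\begin{equation}\label{f_eq}
f(y)=y-a+f(a),\qquad f(x)=\E_x[f(X_\theta);\theta<\zeta].
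\end{equation}

\subsection{Verification}
The strategy $\pi_\varepsilon$ may retain up to about $\varphi(y)$ in cash that a better strategy would already have paid. We measure the cost of losing this cash by
\[
\Gamma(x):=\sup_{\theta\le\zeta}\E_x[\varphi(X^*_\theta)],
\]
where the supremum is over stopping times. By Proposition \ref{prop_foresight} and Lemma \ref{lem_h},
\begin{equation}\label{Gamma_bound}
\Gamma\le8\eta w+8\eta h\le24\eta v .
\end{equation}
A stopping rule, viewed as a function of the increments of $(X,N)$, remains allowed from a higher starting point and earns at least as much there. So $\Gamma$ is nondecreasing. Moreover, for a stopping time $\theta\le\zeta$ and an event $B\in\mathcal G_\theta$ contained in $\{\theta<\zeta\}$,
\begin{equation}\label{Gamma_dpp}
\Gamma(x)\ge\E_x[\Gamma(X_\theta);B]+\E_x[\varphi(X^*_\theta);B^c].
\end{equation}
To see this, enumerate the nonnegative rationals together with the discontinuity points of $\Gamma$, and fix $\delta>0$. On $B^c$, stop at $\theta$. On $B$, select the first listed point $y\le X_\theta$ with $\Gamma(y)\ge\Gamma(X_\theta)-\delta$, and continue with a $\delta$-optimal rule for $y$. Then let $\delta\downarrow0$.

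\begin{theorem}\label{thm_bands}
There is an absolute constant $C$ with the following property. Let $X$ be any \lev process with $\E[X_1^+]<\infty$, and let $q>0$ and $\varepsilon\in(0,1)$. Then either the barrier at zero is optimal, or there is a strategy $\pi_\varepsilon$ with at most $C\varepsilon^{-7}\log^2(2/\varepsilon)$ bands such that
\[
v_{\pi_\varepsilon}(x)\ge(1-\varepsilon)\,v(x)\qquad\text{for all }x\ge0 .
\]
\end{theorem}

\begin{proof}
The cases $\ah=0$ and $z_*=0$ have been dealt with, and Proposition \ref{prop_count} bounds the number of bands. It suffices to prove that
\[
D:=v-(1+18\eta)f-\Gamma\le0 .
\]
Indeed, \eqref{Gamma_bound} then gives $f\ge(1-24\eta)v/(1+18\eta)\ge(1-42\eta)v$. Let $M:=\sup_{x\ge0}D(x)$.

\noindent\textbf{Step 1.} Let $y\in Q$ have target $a$. By Lemma \ref{lem_Q}(i), \eqref{f_eq} and the monotonicity of $\Gamma$,
\begin{equation}\label{D_on_Q}
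D(y)\le D(a)-\eta(y-a)\le D(a)-\eta\delta_0 .
\end{equation}
Hence $M$ is the supremum of $D$ over the bounded set $[0,\infty)\setminus Q$, and it is finite.

\noindent\textbf{Step 2.} Fix $\gamma>0$, $x\notin Q$ and an arbitrary strategy $\pi$. Put
\[
\theta:=T_Q\wedge\inf\{t\ge0:L_t\ge\varphi(X_t)+\gamma\}\wedge\sigma\wedge\ee .
\]
Let $B$ be the event that $\theta<\ee$, that $U_\theta\ge0$, and that either $X_\theta\in Q$ or $L_\theta\ge\varphi(X_\theta)+\gamma$. On $B$ we have $X_\theta>0$, and hence $\theta<\zeta$.

On $B^c$, right-continuity and Lemma \ref{lem_Q}(iii) give $\theta=\sigma\wedge\ee$. We claim that $L_\theta\le\varphi(X^*_\theta)+\gamma$ there. If no lump sum is paid at $\theta$, then $L_\theta=L_{\theta-}\le\varphi(X_{\theta-})+\gamma$. If one is paid, then $U_\theta\ge0$ by \eqref{adm} and $\theta<\ee$ a.s., so $L_\theta<\varphi(X_\theta)+\gamma$ by the definition of $B$. By \eqref{dpp}, it follows that
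\begin{equation}\label{one_step}
v_\pi(x)\le\E_x[L_\theta+v(U_\theta);B]+\E_x[\varphi(X^*_\theta)+\gamma;B^c].
\end{equation}

\noindent\textbf{Step 3.} Let $\kappa:=\min\{\eta\delta_0,\eta^2\gamma/2\}$. On $B$,
\[
L_\theta+v(U_\theta)=v(X_\theta)-\big(g(X_\theta)-g(U_\theta)\big)\le(1+18\eta)f(X_\theta)+\Gamma(X_\theta)+M-\kappa .
\]
The inequality follows from \eqref{D_on_Q} if $X_\theta\in Q$, and from Lemma \ref{lem_Q}(ii) otherwise. Substituting in \eqref{one_step}, and using $f\ge0$, \eqref{f_eq} and \eqref{Gamma_dpp}, we obtain
\[
v_\pi(x)\le(1+18\eta)f(x)+\Gamma(x)+\max\{M-\kappa,\gamma\}.
\]
The supremum over $\pi$ and $x\notin Q$ gives $M\le\max\{M-\kappa,\gamma\}$. Thus $M\le\gamma$, and $\gamma>0$ was arbitrary.
\end{proof}

\begin{remark}
Both theorems cover de Finetti's discrete-time model, with any step distribution whose positive part is integrable and any discount factor $\beta\in(0,1)$. Let the steps occur at Poisson times of rate one, and take $q=1/\beta-1$. Barrier and band strategies then have the same values in the two models, and the discrete-time optimum is at most $v$.
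\end{remark}

\section{Examples}\label{sec_examples}

We close by examining how far the results could be improved. We need a standard verification argument, in a form that requires no smoothness.

\begin{lemma}\label{lem_verif}
Let $F\ge0$ vanish on $(-\infty,0)$, with $F(x)-x$ nondecreasing on $[0,\infty)$. Suppose that $\E_x[F(X_\theta);\theta<\ee]\le F(x)$ for all $x\ge0$ and all stopping times $\theta\le\zeta$. Then $v\le F$.
\end{lemma}

\begin{proof}
Given $\pi$ and $\delta>0$, postpone its payments as follows. Settle the arrears at the successive times $t\le\sigma$ at which they are at least $\delta$, provided that $U_t\ge0$. By \eqref{killed}, this lowers the value by at most $\delta$. The new strategy makes finitely many payments in bounded time. Each payment lowers $F$ of the surplus by at least its own size, and the hypothesis applies between payments. By induction, the first $n$ payments are worth at most $F(x)$. Let $n\to\infty$ and $\delta\downarrow0$.
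\end{proof}

\subsection{The spectrally negative model}
Suppose that $X$ has no upward jumps, and let $W=W^{(q)}$ be its $q$-scale function. We use the following facts from \cite{APP07} and \cite{KKR}. The function $W$ vanishes on $(-\infty,0)$, is continuous and increasing on $[0,\infty)$, and is log-concave on $(0,\infty)$. The process $e^{-q(t\wedge\tau)}W(X_{t\wedge\tau})$ is a martingale. If $T_a$ is the hitting time of $a>0$ and $W'$ is the right derivative, then
\[
\p_x(T_a<\zeta)=\frac{W(x)}{W(a)},\qquad v_a(x)=\frac{W(x)}{W'(a)},\qquad 0\le x\le a .
\]

\begin{proposition}
If $X$ has no upward jumps, then $v_{\ah}\ge w\ge v/e$. The constant cannot be improved.
\end{proposition}

\begin{proof}
Put $k:=W(\ah)/\ah$, so that $w=W/k$ on $[0,\ah]$. We claim that $W'(a)\ge k/e$ for all $a>0$. By Lemma \ref{lem_g},
\[
u:=W(a)/W'(a)=v_a(a)\le a+\ah .
\]

Let $a\ge\ah$. By \eqref{domination}, the martingale $Y+\ah$ is nonnegative up to $\zeta$. Stopping it at $T_a\wedge\zeta$ under $\p_{\ah}$ gives $(a+\ah)W(\ah)/W(a)\le2\ah$. Hence $W'(a)\ge W(a)/(a+\ah)\ge k/2$.

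Let $a<\ah$. By log-concavity, $W(y)\le W'(a)\,u\,e^{(y-a)/u}$ for all $y>0$. If $u\le\ah$, then $w(u)\ge u$ gives $k\le W(u)/u\le eW'(a)$. Otherwise $t:=u/\ah\in(1,2)$ and $\ah-a\le2\ah-u$. Taking $y=\ah$ gives $k\le W'(a)\,t\,e^{2/t-1}\le eW'(a)$. This proves the claim.

By Lemma \ref{lem_verif}, $v\le eW/k$, and the right-hand side equals $ew$ on $[0,\ah]$. For $x\ge\ah$ we have $v(x)\le x+\ah\le2w(x)$. Finally, for $X_t=X_0+qt$ we find $\ah=1$, $v(0)=1$ and $v_{\ah}(0)=1/e$.
\end{proof}

In a given model the barrier can do much better. In the example of \cite{AM}, the claims are Erlang$(2,1)$ and arrive at rate $10$, the premium rate is $21.4$, and $q=0.1$. No barrier is optimal there, while $\ah\approx14.0$ and $v_{\ah}(0)/v(0)\approx0.87$.

\subsection{A lower bound on the number of bands}
Fix $n\ge1$ and put $\beta:=1/(2n)$, $\alpha:=\beta/16$ and $q:=\alpha\beta$. Let $X$ move only by jumps of $+1$ at rate $1$ and of $-1$ at rate $(1+\alpha)(1-\beta)$. The total jump rate $\lambda$ satisfies $\lambda+q<2$. The function
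\[
W(k):=(1+\alpha)^{k+1}-(1-\beta)^{k+1}
\]
is $q$-harmonic on the integers and vanishes at $-1$. Its increments
\[
d_k:=W(k+1)-W(k)=\alpha(1+\alpha)^{k+1}+\beta(1-\beta)^{k+1}
\]
satisfy $d_k\ge\beta/2$ for $0\le k<n$, and $d_{6n-1}\le\beta/4$. So $d_*:=\min_{k\ge0}d_k$ lies in $[\alpha,\beta/4]$ and is attained at some $k_*\ge n$.

Lemma \ref{lem_verif} applies to $F(x):=x-\lfloor x\rfloor+W(\lfloor x\rfloor)/d_*$. On $[0,n+1)$ this bound is attained by paying the fractional part of the capital and then using the barrier $k_*$. Hence $v=F\le65n$ on $[0,n+1)$, and $g(k+1)-g(k)\ge1$ for $0\le k<n$.

Take any strategy with at most $n$ bands, and consider the $n+1$ capitals $k+\frac12$, $0\le k\le n$. If two of them lie in the same band, then the strategy loses at least $1$ from the larger one. Otherwise one of them lies in no band. From that capital nothing is paid before the first jump, so the value is at most
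\[
\frac{W(k)}{d_*}+\frac{\lambda}{2(\lambda+q)}\le v\big(k+\tfrac12\big)-\frac q4 .
\]
Since $q/4=1/(256n^2)$, in both cases some capital suffers a relative loss of at least $1/(16640\,n^3)$. The bound in Theorem \ref{thm_bands} therefore cannot be replaced by $o(\varepsilon^{-1/3})$.

\subsection{A Markov surplus process}
Spatial homogeneity is essential for Theorem \ref{thm_barrier}. Consider the following discrete-time model with initial capital $2$. If the surplus after dividends lies in $[4^k,4^{k+1})$ for some $0\le k<n$, it moves to $2\cdot4^{k+1}$ with probability $1/4$, and ruin occurs otherwise. From any other level, ruin occurs at the next step.

Without discounting, paying half of the surplus at every step earns $n+1$. A barrier in $[4^k,4^{k+1})$ with $0\le k<n$ earns at most $4^{-k}(4^k+\frac13\cdot7\cdot4^k)<4$, and any other barrier earns at most $2$. With $n$ large and a discount factor close to one, the best barrier thus earns an arbitrarily small fraction of the optimal value.

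\end{document}
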